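\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A free boundary theorem for measurable coefficients]{A free boundary theorem for elliptic operators with measurable coefficients in 1-sided chord-arc domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
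\subjclass[2020]{35J25, 35R35, 28A75, 42B37}
\keywords{Elliptic measure, $A_\infty$ weights, chord-arc domains, analytic families, boundary Harnack principle}

\begin{abstract}
In a 1-sided chord-arc domain, the $A_\infty$ property of the elliptic measure of $-\div(A\nabla\cdot)$ forces the domain to be chord-arc when the oscillation of $A$ satisfies a Carleson measure condition. By an example of David and Mayboroda, this fails for general bounded measurable coefficients. We prove that the failures are isolated. Let $A$ be any real elliptic matrix, with no regularity or symmetry. If the domain is not chord-arc, then the elliptic measure of $A+t\,\Id$ is in $A_\infty$ for only finitely many $t\ge0$, and their number is bounded in terms of the dimension, the ellipticity and the constants of the domain. The same holds along every analytic family of matrices which contains one Dahlberg-Kenig-Pipher matrix. The result is sharp, since any finite set of values of $t$ can be exceptional. We also show that, outside a countable set of parameters, the absolutely continuous part of elliptic measure is rectifiable. The proofs rest on a scale-invariant estimate which transfers information on elliptic measure between operators that need not be close.
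\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main results}

The link between absolute continuity of harmonic measure and rectifiability goes back to the planar theorem of F. and M. Riesz \cite{RR}. In higher dimensions, harmonic measure is an $A_\infty$ weight with respect to surface measure in Lipschitz domains, by Dahlberg \cite{Dah}, and in chord-arc domains (CAD), by David-Jerison \cite{DJ} and Semmes \cite{Sem}.

The converse is a free boundary problem. Suppose that $\Omega\subset\re^{n+1}$ is a 1-sided CAD, that is, it has interior corkscrews, Harnack chains and an Ahlfors regular boundary. If harmonic measure is in $A_\infty$, then $\partial\Omega$ is uniformly rectifiable \cite{HMU} and $\Omega$ is a CAD \cite{AHMNT}. For the Laplacian there are also results without connectivity \cite{AHM3TV,AHMMT}.

For operators $Lu=-\div(A\nabla u)$, the known theorems restrict the oscillation of $A$. Write $\delta(X)=\dist(X,\partial\Omega)$. Hofmann, Martell and Toro \cite{HMT} obtained the converse when $|\nabla A|\,\delta$ is bounded, $|\nabla A|\,dX$ is a Carleson measure, and both $\omega_L$ and $\omega_{L^\top}$ are in $A_\infty$. Cavero, Hofmann, Martell and Toro \cite{CHMT} removed the hypothesis on $L^\top$ by extending the perturbation theory of \cite{FKP}. Hofmann, Martell, Mayboroda, Toro and Zhao \cite{HMMTZ} then reached the Dahlberg-Kenig-Pipher class of \cite{KP}, in which $|\nabla A|^2\delta\,dX$ is a Carleson measure. See also \cite{FP,Cao}, and \cite{ABHM,TZ} for qualitative statements. We use the following weaker form of that condition. With $B_X=B(X,\delta(X)/2)$, set
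\[
\osc_A(X)=\fint_{B_X}\Big|A-\fint_{B_X}A\Big|,\qquad d\mm_A(X)=\frac{\osc_A(X)^2}{\delta(X)}\,dX,
\]
and require that
\begin{equation}\label{DKP}
\sup_{\substack{x\in\partial\Omega\\0<r<\diam(\partial\Omega)}}r^{-n}\,\mm_A(B(x,r)\cap\Omega)<\infty.
\end{equation}

Such a hypothesis cannot simply be dropped. David and Mayboroda \cite{DM} constructed a scalar elliptic coefficient on the complement of the four-corner Cantor set whose elliptic measure is comparable to length. Rough coefficients can therefore hide unrectifiability.

The purpose of this paper is to show that they can do so only at isolated operators. We consider analytic families $\{A_s\}_{0\le s\le1}$ of elliptic matrices (cf. Definition \ref{def-family}), with elliptic measures $\omega_s$. The model is the segment $A_s=(1-s)A_0+sA_1$ between two arbitrary elliptic matrices.

\begin{theorem}\label{thm-main}
Let $\Omega\subset\re^{n+1}$, $n\ge2$, be a 1-sided $\mathrm{CAD}$ (cf. Definition \ref{def-CAD}). Let $\{A_s\}_{0\le s\le 1}$ be an analytic family of real, not necessarily symmetric, elliptic matrices with bounded measurable entries, and assume that $A_1$ satisfies \eqref{DKP}. There is an integer $N$, depending only on $n$, the 1-sided $\mathrm{CAD}$ constants and the constants in Definition \ref{def-family}, such that
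\[
\omega_s\in A_\infty(\partial\Omega)\ \text{ for $N$ distinct values of }s\in[0,1]
\quad\Longrightarrow\quad \Omega\text{ is a }\mathrm{CAD}.
\]
\end{theorem}

The $N$ operators in the hypothesis need have no regularity. They need not be close to $A_1$ in any sense, and the values of $s$ may all be near $0$. Nothing is assumed about $\omega_1$. The case of a constant family is the free boundary theorem of \cite{HMMTZ}, which is not used in the proof.

\begin{corollary}\label{cor}
For a 1-sided $\mathrm{CAD}$ $\Omega\subset\re^{n+1}$, $n\ge2$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\Omega$ is a $\mathrm{CAD}$.
\item[$(b)$] For some elliptic matrix $A$, the elliptic measure of $A+t\,\Id$ belongs to $A_\infty(\partial\Omega)$ for infinitely many $t\ge0$.
\end{itemize}
\end{corollary}

Indeed, $(a)$ gives $(b)$ with $A=\Id$, by \cite{DJ,Sem}. For the converse, note that $A+t\,\Id$ is a constant multiple of $(1-s)A+s\,\Id$ with $s=t/(1+t)$. By \cite[Theorem 1.1]{CHMT}, in both statements $A_\infty$ may be replaced by the Carleson measure estimate for bounded solutions. Theorem \ref{thm-main} also applies, with $t$ in any bounded interval $[0,T]$, to composites $(1+t\mathbf 1_D)\Id$ with $D$ any measurable set, to $\Id+tD$ with $D$ any bounded antisymmetric matrix, and to the powers $A^t$ of a symmetric elliptic matrix.

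Our second result is the qualitative counterpart. Let $\sigma$ be surface measure, and set
\[
\mathcal R=\Big\{x\in\partial\Omega:\ \liminf_{r\to0}r^{-n-1}|B(x,r)\setminus\Omega|>0\Big\}.
\]
This set is $n$-rectifiable and does not depend on any operator.

\begin{theorem}\label{thm-qual}
Let $\Omega$, $\{A_s\}$ and $N$ be as in Theorem \ref{thm-main}. If $F\subset\partial\Omega$ is a Borel set and $\sigma|_F\ll\omega_s$ for $N$ distinct values of $s$, then $\sigma(F\setminus\mathcal R)=0$, and so $F$ is $n$-rectifiable. Consequently, for all but countably many $s$, the part of $\omega_s$ which is absolutely continuous with respect to $\sigma$ is carried by $\mathcal R$.
\end{theorem}

Some information propagates even when no member of the family is regular.

\begin{theorem}\label{thm-dim}
Let $\Omega\subset\re^{n+1}$, $n\ge2$, be a 1-sided $\mathrm{CAD}$, let $\{A_s\}$ be any analytic family, and let $\nu$ be a Radon measure on $\partial\Omega$. If $\nu\ll\omega_s$ for infinitely many $s$, then at $\nu$-a.e. $x$,
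\[
\lim_{r\to0}\frac1{\log r}\,\log\frac{\omega_s^X(\Delta(x,r))}{\nu(\Delta(x,r))}=0\qquad\text{for all } s\in[0,1],\ X\in\Omega.
\]
\end{theorem}

Thus, if infinitely many operators on a segment have the $A_\infty$ property, the elliptic measure of every operator on it has local dimension $n$ at $\sigma$-a.e. point. We do not claim that absolute continuity itself propagates.

Finally, the word ``infinitely'' in Corollary \ref{cor} cannot be replaced by any fixed number.

\begin{theorem}\label{thm-sharp}
For every $n\ge2$ there is a 1-sided $\mathrm{CAD}$ $\Omega\subset\re^{n+1}$ with empty exterior which has the following property. For every finite set $S\subset[0,\infty)$ there is a symmetric elliptic matrix $A$ such that the elliptic measure of $A+t\,\Id$ is in $A_\infty(\partial\Omega)$ for all $t\in S$.
\end{theorem}

The main tool is Proposition \ref{prop-transfer}. It says that if $N$ of the measures $\omega_s$ are nearly proportional to a given measure in a ball, then so are all the others, up to an error $C\theta^N$ with $\theta<1$. It takes the place of the Carleson condition on the disagreement in \cite{FKP,CHMT}. To prove it we show that ratios of elliptic measures extend to bounded holomorphic functions of $s$, on a complex neighborhood of $[0,1]$ which does not shrink with the ball. Positivity is lost for complex $s$, and we compensate with an iteration based on the boundary Harnack principle for real $s$.

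Several ingredients have precedents. Analytic dependence on the coefficients was used for boundary value problems in \cite{FJK,AAAHK}. The closest relatives of our holomorphic extension are the theorems of Ledrappier \cite{Led} and Gou\"ezel \cite{Gou} on the analytic dependence of Martin kernels of random walks on free and hyperbolic groups. Compactness arguments for variable coefficients appear in \cite{TZ,HMMTZ}. Cao \cite{Cao} produces exterior corkscrews in the Heisenberg group by selecting a long block of good scales and passing to a limit, and our last step follows the same scheme. Blowing up where the gradient is nearly maximal is a device familiar from \cite{AC}. Theorem \ref{thm-sharp} uses homogenization near the boundary, in the spirit of \cite{DGMQ}.

Section \ref{sec-prelim} collects definitions and known estimates. In Section \ref{sec-main} we state Proposition \ref{prop-transfer} and derive Theorems \ref{thm-main}, \ref{thm-qual} and \ref{thm-dim} from it. The proposition is proved in Section \ref{sec-transfer}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}.

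\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and conventions}

\begin{itemize}
\item We work in $\re^{n+1}$, $n\ge2$. We write $\sigma=H^n|_{\partial\Omega}$, and $\Delta(x,r)=B(x,r)\cap\partial\Omega$ for $x\in\partial\Omega$. For a measure $\mu$ we write $\mu(\psi)=\int\psi\,d\mu$.

\item The \emph{allowable parameters} are $n$, the 1-sided CAD constants, and the constants $\Lambda,\tau$ below. Unless we say otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on them.

\item $\YY$ is the completion of $C_c^\infty(\Omega;\mathbb C)$ in the norm $\|\nabla u\|_2$. It embeds in $L^{2(n+1)/(n-1)}$. A function $u$ on $B\cap\Omega$, with $B$ a ball, \emph{vanishes on the boundary} if $\zeta u\in\YY$ for all $\zeta\in C_c^\infty(B)$. Such functions are extended by zero outside $\Omega$, and
\[
\|u\|_{x,r}=\Big(\fint_{B(x,r)}|u|^2\,dX\Big)^{1/2}.
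\]
\end{itemize}

\subsection{Some definitions}

\begin{definition}\label{def-CAD}
An open set $\Omega$ is a \emph{1-sided} CAD if the following hold with uniform constants.
\begin{itemize}
\item[$(a)$] (Corkscrews.) For each $\Delta=\Delta(x,r)$ with $0<r<\diam(\partial\Omega)$ there is a ball $B(X_\Delta,c_0r)\subset B(x,r)\cap\Omega$.
\item[$(b)$] (Harnack chains.) If $X,X'\in\Omega$, $\delta(X),\delta(X')\ge\varrho$ and $|X-X'|<\Theta\varrho$, then $X$ and $X'$ are joined by a chain of at most $C(\Theta)$ consecutively intersecting open balls $B_k\subset\Omega$ with $\diam(B_k)\approx\dist(B_k,\partial\Omega)$.
\item[$(c)$] (Ahlfors regularity.) $\sigma(\Delta(x,r))\approx r^n$ for $0<r<\diam(\partial\Omega)$.
\end{itemize}
It is a CAD if, in addition, each $B(x,r)$ as in $(a)$ contains a ball of radius comparable to $r$ which does not meet $\overline\Omega$.
\end{definition}

A real measurable matrix $A$ on $\Omega$ is \emph{elliptic} with constant $\Lambda$ if $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|A\xi|\le\Lambda|\xi|$ a.e., for all $\xi\in\re^{n+1}$.

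\begin{definition}\label{def-family}
We say that $\{A_s\}_{0\le s\le1}$ is an \emph{analytic family}, with constants $\Lambda\ge1$ and $\tau\in(0,1]$, if each $A_s$ is elliptic with constant $\Lambda$, and $s\mapsto A_s$ extends to a holomorphic map from
\[
\mathcal U_\tau=\{z\in\mathbb C:\dist(z,[0,1])<\tau\}
\]
into the complex matrices with entries in $L^\infty(\Omega)$, with $\|A_z\|_\infty\le\Lambda$.
\end{definition}

By the Schwarz lemma,
\begin{equation}\label{schwarz}
\|A_z-A_s\|_\infty\le2\Lambda\tau^{-1}|z-s|,\qquad s\in[0,1],\quad |z-s|<\tau.
\end{equation}

\subsection{Dyadic grids}

By \cite{Chr} (see \cite[Section 2.3]{CHMT}), there are nested partitions of $\partial\Omega$ into Borel ``cubes'' $Q$ of length $\ell(Q)=2^{-k}\lesssim\diam(\partial\Omega)$. They satisfy $\diam(Q)\lesssim\ell(Q)$ and $\Delta(x_Q,2r_Q)\subset Q$, for some $x_Q\in Q$ and $r_Q\approx\ell(Q)$. We denote by $\mathbb D_k(Q)$ the family of descendants of $Q$ of length $2^{-k}\ell(Q)$.

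\subsection{PDE estimates}

Let $A$ be elliptic, $L=-\div(A\nabla\cdot)$ and $L^\top=-\div(A^\top\nabla\cdot)$. If $\psi$ is Lipschitz with compact support in $\re^{n+1}$, there is a unique solution of $Lu=0$ with $u-\psi\in\YY$, and elliptic measure is determined by $u(X)=\omega_L^X(\psi)$. By Harnack's inequality its null sets do not depend on $X$. The Green function satisfies $L^\top G_L(X,\cdot)=\delta_X$.

\begin{lemma}\label{lem-pde}
Let $\Omega$ be a 1-sided $\mathrm{CAD}$. There is $K\ge4$, depending on the allowable parameters, such that the following hold for $\Delta=\Delta(x,r)$ with $0<r<\diam(\partial\Omega)/K$.
\begin{itemize}
\item[$(a)$] $\omega_L^{X_\Delta}(\Delta)\gtrsim1$.
\item[$(b)$] If $X\in\Omega\setminus B(x,Kr)$, then $\omega_L^X(\Delta(x,2r))\approx\omega_L^X(\Delta)\approx r^{n-1}G_L(X,X_\Delta)$.
\item[$(c)$] If $u,v$ are positive solutions in $B(x,Kr)\cap\Omega$ which vanish on the boundary, then
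\[
u\lesssim u(X_\Delta)\qquad\text{and}\qquad \frac uv\approx\frac{u(X_\Delta)}{v(X_\Delta)}\qquad\text{in }B(x,r)\cap\Omega.
\]
\end{itemize}
\end{lemma}

For $(a)$ and $(b)$ see \cite[Section 2.4]{CHMT} or \cite{DFM}. Part $(c)$ consists of the Carleson estimate and the boundary Harnack principle; see \cite{LS,DFM}. We also use the inequalities of Caccioppoli, Moser and De Giorgi-Nash without further comment.

We say that $\omega_L\in A_\infty(\partial\Omega)$ if $\omega_L\ll\sigma$ and there are $q>1$ and $C$ with the following property. For every $\Delta_0=\Delta(x_0,r_0)$ with $r_0<\diam(\partial\Omega)$, the density $k=d\omega_L^{X_{\Delta_0}}/d\sigma$ satisfies $(\fint_\Delta k^q\,d\sigma)^{1/q}\le C\fint_\Delta k\,d\sigma$ whenever $\Delta=\Delta(x,r)$ and $B(x,r)\subset B(x_0,r_0)$. Since elliptic measure is doubling, the theory of Muckenhoupt weights \cite{GR} then gives
\begin{equation}\label{jensen}
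\fint_Qk\,d\sigma\le C_L\exp\Big(\fint_Q\log k\,d\sigma\Big),\qquad x_0\in Q,\quad \ell(Q)\le c\,r_0,
\end{equation}
with $C_L$ independent of $\Delta_0$ and of the dyadic cube $Q$.

Now let $\{A_s\}$ be an analytic family, with operators $L_s$ and Green functions $G_s$. Given $\Delta_0=\Delta(x_0,r_0)$ with $r_0<\diam(\partial\Omega)$, we average over the pole by setting
\begin{equation}\label{def-v-mu}
B^0=B(X_{\Delta_0},c_0r_0/4),\qquad v_s=\fint_{B^0}G_s(X,\cdot)\,dX,\qquad\mu_s=\fint_{B^0}\omega_s^X\,dX.
\end{equation}
Then $v_s\in\YY$ is positive, $L_s^\top v_s=|B^0|^{-1}\mathbf 1_{B^0}$, and $\mu_s\approx\omega_s^{X_{\Delta_0}}$. Note that $\delta\ge c_0r_0/2$ on $B^0$. Hence, by Lemma \ref{lem-pde} and Harnack's inequality, there is a small $c_1>0$ such that for $y\in\partial\Omega$ and $0<t\le c_1r_0$ the ball $B(y,Kt)$ does not meet $B^0$, and
\begin{equation}\label{cfms}
\mu_s(\Delta(y,2t))\approx\mu_s(\Delta(y,t))\approx t^{n-1}v_s(Y)\approx t^{n-1}\|v_s\|_{y,t}.
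\end{equation}
Here $Y$ is any point of $\Omega$ with $|Y-y|\le t$ and $\delta(Y)\ge c_0t$. In particular, $\|v_s\|_{y,t/2}\approx\|v_s\|_{y,t}$.

\section{Proof of Theorems \ref{thm-main}, \ref{thm-qual} and \ref{thm-dim}}\label{sec-main}

\subsection{Transference along the family}

For $x\in\partial\Omega$ and $r>0$, let $\mathcal L(x,r)$ be the set of real Lipschitz functions $\psi$ which vanish outside $B(x,2r)$ and satisfy $\|\nabla\psi\|_\infty\le1/r$. Its largest element is
\[
\varphi_{x,r}(X)=\big(2-|X-x|/r\big)_+.
\]
Thus $|\psi|\le\varphi_{x,r}$ for $\psi\in\mathcal L(x,r)$, and $\mathbf 1_{B(x,r)}\le\varphi_{x,r}\le2\,\mathbf 1_{B(x,2r)}$. For Radon measures $\mu,\nu$ which charge $B(x,2r)$, set
\[
d_{x,r}(\mu,\nu)=\sup_{\psi\in\mathcal L(x,r)}\Big|\frac{\mu(\psi)}{\mu(\varphi_{x,r})}-\frac{\nu(\psi)}{\nu(\varphi_{x,r})}\Big|.
\]
This pseudo-distance measures how far $\mu$ and $\nu$ are from being proportional in $B(x,2r)$.

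\begin{proposition}\label{prop-transfer}
There are $C_0\ge1$ and $\theta\in(0,1)$, depending only on the allowable parameters, with the following property. Let $s_1,\dots,s_N\in[0,1]$ be distinct. Let $\mu_s$ be as in \eqref{def-v-mu}, let $x\in\Delta_0$ and $0<r\le c_1r_0/8$, and let $\nu$ be a Radon measure which charges $B(x,2r)$. Then
\[
\sup_{0\le s\le1}d_{x,r}(\mu_s,\nu)\le C_0\,\theta^N+C_1\max_{1\le j\le N}d_{x,r}(\mu_{s_j},\nu),
\]
where $C_1$ depends only on $s_1,\dots,s_N$.
\end{proposition}

We postpone the proof to Section \ref{sec-transfer}.

\subsection{Finding exterior balls}

Write
\[
W(x,r,\varepsilon)=\{Y\in B(x,r)\cap\Omega:\ \delta(Y)\ge\varepsilon r\}.
\]

\begin{lemma}\label{lem-ext}
Given $C_2\ge1$ there is $\varepsilon\in(0,1)$, depending only on $C_2$ and the allowable parameters, such that the following holds. Let $A$ be elliptic, $x\in\partial\Omega$ and $0<r<\diam(\partial\Omega)$. Suppose that $L^\top u=0$ in $B(x,r)\cap\Omega$, and that
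\[
C_2^{-1}\delta\le u\le C_2\,\delta\ \text{ in }W(x,r,\varepsilon),\qquad\mm_A(W(x,r,\varepsilon))\le\varepsilon r^n.
\]
Then $B(x,r)\setminus\overline\Omega$ contains a ball of radius $\varepsilon r$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\Omega_j$, $A^j$, $u_j$, with uniform constants, for some $\varepsilon_j\to0$. After a translation and a dilation we may assume that $x=0$ and $r=R_j:=\varepsilon_j^{-1/(2n)}$. Then $R_j\to\infty$, while $\varepsilon_jR_j\to0$ and $\varepsilon_jR_j^n\to0$. We pass to subsequences freely.

The functions $\delta_j=\dist(\cdot,\partial\Omega_j)$ converge locally uniformly to $\delta_E=\dist(\cdot,E)$, for some closed set $E\ni0$. Put $O=\re^{n+1}\setminus E$. If $X\in O$ and $j$ is large, the ball $B(X,\delta_E(X)/2)$ does not meet $\partial\Omega_j$. It cannot lie in the exterior of $\Omega_j$, because $B(0,R_j)$ contains no exterior ball of radius $\varepsilon_jR_j$. Hence every compact subset of $O$ lies in $\Omega_j$, and in $W(0,R_j,\varepsilon_j)$, for large $j$.

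The set $E$ has two further properties.
\begin{itemize}
\item[(i)] For $y\in E$ and $t>0$ there is $X$ with $|X-y|\le t$ and $\delta_E(X)\ge c_0t$.
\item[(ii)] If $\delta_E(X),\delta_E(X')\in(\varrho/\Theta,\Theta\varrho)$ and $|X-X'|<\Theta\varrho$, then $X$ and $X'$ lie in a compact connected set, of diameter at most $C'(\Theta)\varrho$, on which $\delta_E\ge\varrho/C'(\Theta)$.
\end{itemize}
Indeed, (i) follows by taking limits of corkscrew points. For (ii), take a Hausdorff limit of the closures of Harnack chains in $\Omega_j$; all the balls of such a chain have radius comparable to $\varrho$, with constants depending on $\Theta$. By (i) and (ii), $O$ is dense and connected.

We next identify the limit equation. Extend $A^j$ by $\Id$ outside $\Omega_j$, and let $\bar A$ be a weak-$*$ limit. Fix $X\in O$. Since $\varepsilon_jR_j^n\to0$, there are $X_j\in B(X,\delta_E(X)/10)$ with $\osc_{A^j}(X_j)\to0$. For large $j$, the ball $B(X_j,\delta_j(X_j)/2)$ contains $B(X,\delta_E(X)/4)$. So on the latter ball $\bar A$ is constant and $A^j\to\bar A$ in $L^1$. As $O$ is connected, $\bar A$ is a constant elliptic matrix in $O$. The $u_j$ are locally bounded in $O$, so they converge locally uniformly, and weakly in $W^{1,2}_{\rm loc}(O)$, to a function $u$ such that
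\begin{itemize}
\item[(iii)] $\div(\bar A^\top\nabla u)=0$ and $C_2^{-1}\delta_E\le u\le C_2\,\delta_E$ in $O$.
\end{itemize}

It remains to see that no pair $(E,u)$ with $E\neq\emptyset$ satisfies (i)--(iii). By the interior gradient estimate, $M=\sup_O|\nabla u|$ is finite. It is positive, since $u$ is not constant. Choose $Z_k\in O$ with $|\nabla u(Z_k)|\to M$, let $t_k=\delta_E(Z_k)$, and consider
\[
E_k=t_k^{-1}(E-Z_k),\qquad u^k(X)=t_k^{-1}u(Z_k+t_kX).
\]
These pairs satisfy (i)--(iii) with the same constants, and $\delta_{E_k}(0)=1$. As above, a subsequence converges to a pair $(E',u')$ which satisfies (i)--(iii). In the dense connected set $O'=\re^{n+1}\setminus E'$ we have $|\nabla u'|\le M$, and $\nabla u'(0)=Me$ for a unit vector $e$. The function $e\cdot\nabla u'$ solves the same constant coefficient equation and attains its maximum at $0$. It is therefore identically $M$, and so $\nabla u'\equiv Me$ in $O'$. Thus a non-constant affine function is positive on a dense subset of $\re^{n+1}$, which is impossible.
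\end{proof}

\begin{lemma}\label{lem-key}
There are $N$ and $\varepsilon_0>0$, depending only on the allowable parameters, such that for any distinct $s_1,\dots,s_N\in[0,1]$ there is $\eta>0$ with the following property. For any $\Delta_0$, if $x\in\Delta_0$, $0<r\le c_1r_0/8$, and
\begin{equation}\label{key-hyp}
\max_{1\le j\le N}d_{x,r}(\mu_{s_j},\sigma)\le\eta,\qquad\mm_{A_1}(W(x,r,\varepsilon_0))\le\varepsilon_0r^n,
\end{equation}
then $B(x,r)\setminus\overline\Omega$ contains a ball of radius $\varepsilon_0r$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$ be arbitrary for now. Take $Y\in W(x,r/4,\varepsilon)$, let $t=\delta(Y)$, and let $y\in\partial\Omega$ be a point nearest to $Y$. Then $\psi=(t/r)\varphi_{y,t}$ belongs to $\mathcal L(x,r)$. By Ahlfors regularity, $\sigma(\psi)/\sigma(\varphi_{x,r})\ge c_2\varepsilon^{n+1}$ for some allowable $c_2>0$. Suppose that
\begin{equation}\label{small-at-1}
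d_{x,r}(\mu_1,\sigma)\le c_2\,\varepsilon^{n+1}/2,
\end{equation}
and put $\lambda=\mu_1(\varphi_{x,r})/\sigma(\varphi_{x,r})$. Then
\[
\tfrac12\lambda\,\sigma(\varphi_{y,t})\le\mu_1(\varphi_{y,t})\le\tfrac32\lambda\,\sigma(\varphi_{y,t}).
\]
By \eqref{cfms}, $u=v_1/\lambda$ satisfies $C_2^{-1}\delta\le u\le C_2\,\delta$ in $W(x,r/4,\varepsilon)$, with $C_2$ \emph{independent of} $\varepsilon$.

Now let $\varepsilon$ be given by Lemma \ref{lem-ext} for this $C_2$, and set $\varepsilon_0=4^{-n}\varepsilon$. Choose $N$ with $C_0\theta^N\le c_2\varepsilon^{n+1}/4$, and then set $\eta=c_2\varepsilon^{n+1}/(4C_1)$. By Proposition \ref{prop-transfer}, the first condition in \eqref{key-hyp} implies \eqref{small-at-1}. The second gives $\mm_{A_1}(W(x,r/4,\varepsilon))\le\varepsilon(r/4)^n$. Lemma \ref{lem-ext}, applied in $B(x,r/4)$, yields an exterior ball of radius $\varepsilon r/4\ge\varepsilon_0r$.
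\end{proof}

\subsection{$A_\infty$ implies the chord-arc property}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $N$ and $\varepsilon_0$ be as in Lemma \ref{lem-key}. Suppose that $\omega_{s_j}\in A_\infty(\partial\Omega)$ for distinct $s_1,\dots,s_N$, and take the corresponding $\eta$. Fix $\Delta_0=\Delta(x_0,r_0)$ with $r_0<\diam(\partial\Omega)$. It is enough to find a ball $B(x,r)\subset B(x_0,r_0)$ to which Lemma \ref{lem-key} applies, with $r/r_0$ bounded below independently of $\Delta_0$.

Choose a cube $Q_0\ni x_0$ with $\ell(Q_0)\approx r_0$. We take it small enough that \eqref{jensen} applies, and that $r_Q\le c_1r_0/8$ and $B(x_Q,r_Q)\subset B(x_0,r_0)$ for $Q_0$ and all its descendants $Q$. For such $Q$, let $\sigma_Q$ and $\mu_{j,Q}$ be the restrictions of $\sigma$ and $\mu_{s_j}$ to $Q$, normalized to have mass one. For an integer $p$ to be chosen, consider the relative entropy
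\[
H_j(Q)=\sum_{Q'\in\mathbb D_p(Q)}\sigma_Q(Q')\log\frac{\sigma_Q(Q')}{\mu_{j,Q}(Q')}\ \ge\ 0.
\]
Pinsker's inequality gives $\sum_{Q'}|\sigma_Q(Q')-\mu_{j,Q}(Q')|\le(2H_j(Q))^{1/2}$. A function $\psi\in\mathcal L(x_Q,r_Q)$ vanishes on $\partial\Omega\setminus Q$, is bounded by $2$, and oscillates by at most $C2^{-p}$ on each $Q'$. Hence
\[
|\sigma_Q(\psi)-\mu_{j,Q}(\psi)|\lesssim2^{-p}+H_j(Q)^{1/2}.
\]
This applies also to $\varphi_{x_Q,r_Q}$. Since $\sigma_Q(\varphi_{x_Q,r_Q})\gtrsim1$ and $|\psi|\le\varphi_{x_Q,r_Q}$, we obtain
\begin{equation}\label{d-entropy}
d_{x_Q,r_Q}(\mu_{s_j},\sigma)\le C\big(2^{-p}+H_j(Q)^{1/2}\big).
\end{equation}
Fix $p$ so that $C2^{-p}\le\eta/2$.

The entropies telescope. Let $k_j=d\mu_{s_j}/d\sigma$, which is comparable to $d\omega_{s_j}^{X_{\Delta_0}}/d\sigma$. For every integer $J\ge1$, Jensen's inequality gives
\begin{align*}
\sum_{i=0}^{J-1}\sum_{Q\in\mathbb D_{ip}(Q_0)}\sigma(Q)H_j(Q)
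&=\sum_{Q\in\mathbb D_{Jp}(Q_0)}\sigma(Q)\log\frac{\fint_{Q_0}k_j\,d\sigma}{\fint_Qk_j\,d\sigma}\\
&\le\sigma(Q_0)\Big(\log\fint_{Q_0}k_j\,d\sigma-\fint_{Q_0}\log k_j\,d\sigma\Big).
\end{align*}
The last factor is bounded, by \eqref{jensen}. Also, the sets $W_Q=W(x_Q,r_Q,\varepsilon_0)$ lie in $B(x_0,r_0)$ and have bounded overlap, because $Y\in W_Q$ forces $\ell(Q)\approx\delta(Y)$ and $|Y-x_Q|\lesssim\delta(Y)$. Using \eqref{DKP} we conclude that
\[
\sum_{i=0}^{J-1}\sum_{Q\in\mathbb D_{ip}(Q_0)}\sigma(Q)\Big[\sum_{j=1}^NH_j(Q)+\frac{\mm_{A_1}(W_Q)}{\sigma(Q)}\Big]\le C_3\,\sigma(Q_0).
\]
Here $C_3$ depends on the $A_\infty$ constants and on the supremum in \eqref{DKP}, but not on $J$ or $\Delta_0$.

The weights $\sigma(Q)$ on the left add up to $J\sigma(Q_0)$. So there is a cube $Q$, with $\ell(Q)\ge2^{-Jp}\ell(Q_0)$, for which the bracket is at most $C_3/J$. If $J$ is large enough, independently of $\Delta_0$, this bound and \eqref{d-entropy} give \eqref{key-hyp} for $B(x_Q,r_Q)$.
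\end{proof}

\subsection{The qualitative results}

We begin with an observation. Let $\mu$ be $\sigma$ or one of the $\mu_s$, and let $\nu=g\mu$ be a Radon measure. Then
\begin{equation}\label{lebesgue}
\lim_{r\to0}d_{x,r}(\mu,\nu)=0\qquad\text{for $\nu$-a.e. }x.
\end{equation}
Indeed, $\nu$-a.e. $x$ is a Lebesgue point of $g$ with respect to $\mu$, with $g(x)>0$. At such a point, as $\mu$ is doubling at small scales,
\[
\sup_{\psi\in\mathcal L(x,r)}|\nu(\psi)-g(x)\mu(\psi)|\le2\int_{\Delta(x,2r)}|g-g(x)|\,d\mu=o\big(\mu(\varphi_{x,r})\big).
\]

\begin{proof}[Proof of Theorem \ref{thm-qual}]
Since $\sigma$ is locally finite, $\Omega$ has locally finite perimeter. By the corkscrew condition, $\mathcal R$ is contained in the measure theoretic boundary of $\Omega$, which is $n$-rectifiable \cite[Chapter 5]{EG}.

We may assume that $F\subset\Delta_0$ for some $\Delta_0$. Let $\sigma|_F\ll\omega_{s_j}$ for distinct $s_1,\dots,s_N$. Apply \eqref{lebesgue} to $\nu=\sigma|_F$, with $\mu=\mu_{s_j}$ and with $\mu=\sigma$. It follows that $d_{x,r}(\mu_{s_j},\sigma)\to0$ for all $j$, at $\sigma$-a.e. $x\in F$. The measure $\mm_{A_1}$ is locally finite and singular with respect to $\sigma$, so also $r^{-n}\mm_{A_1}(B(x,r)\cap\Omega)\to0$ at $\sigma$-a.e. $x$. Hence, for $\sigma$-a.e. $x\in F$, \eqref{key-hyp} holds for all small $r$. Lemma \ref{lem-key} shows that $x\in\mathcal R$.

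For the last assertion, let $F_s$ be the set of points of $\partial\Omega\setminus\mathcal R$ where the absolutely continuous part of $\omega_s$ has positive density. Then $\sigma|_{F_s}\ll\omega_s$. By the first part, the intersection of the $F_s$ over any $N$ distinct values of $s$ is $\sigma$-null. Therefore $\sum_s\sigma(F_s\cap\Delta)\le N\sigma(\Delta)$ for every surface ball $\Delta$, and only countably many $F_s$ have positive measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Fix $\Delta_0$, and distinct $s_1,s_2,\dots$ with $\nu\ll\omega_{s_j}$. By \eqref{lebesgue}, at $\nu$-a.e. $x\in\Delta_0$ we have $d_{x,r}(\mu_{s_j},\nu)\to0$ for all $j$. Since $N$ is arbitrary in Proposition \ref{prop-transfer}, at such a point $d_{x,r}(\mu_s,\nu)\to0$ for every $s\in[0,1]$. Testing with $\frac12\varphi_{x,r/2}\in\mathcal L(x,r)$ gives
\[
\frac{\mu_s(\varphi_{x,r/2})}{\mu_s(\varphi_{x,r})}-\frac{\nu(\varphi_{x,r/2})}{\nu(\varphi_{x,r})}\longrightarrow0.
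\]
The first quotient is bounded below by \eqref{cfms}, and hence so is the second for small $r$. It follows that $q(r)=\mu_s(\varphi_{x,r})/\nu(\varphi_{x,r})$ satisfies $q(r/2)/q(r)\to1$, so $\log q(2^{-k})=o(k)$. It also follows that $\mu_s(\Delta(x,r))/\nu(\Delta(x,r))\approx q(2^{-k})$ when $2^{-k-1}<r\le2^{-k}$ and $k$ is large. By Harnack's inequality $\mu_s$ may be replaced by $\omega_s^X$. Countably many $\Delta_0$ cover $\partial\Omega$, and the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{prop-transfer}}\label{sec-transfer}

We first extend $v_s$ and $\mu_s$ to complex parameters. Let $\tau_0=\tau/(4\Lambda^2)$. By \eqref{schwarz}, for $z\in\mathcal U_{\tau_0}$ we have $\operatorname{Re}(A_z^\top\xi\cdot\bar\xi)\ge(2\Lambda)^{-1}|\xi|^2$ for all $\xi\in\mathbb C^{n+1}$. The Lax-Milgram lemma gives a unique $v_z\in\YY$ with
\begin{equation}\label{def-vz}
\int_\Omega A_z^\top\nabla v_z\cdot\nabla\phi\,dX=\fint_{B^0}\phi\,dX,\qquad\phi\in\YY.
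\end{equation}
For $z\in[0,1]$ this is the function in \eqref{def-v-mu}. The map $z\mapsto v_z\in\YY$ is holomorphic, since the inverse of a holomorphic family of invertible operators is holomorphic. Caccioppoli's inequality holds for $v_z$ in all balls which do not meet $B^0$, including those centered on $\partial\Omega$.

If $\psi$ is Lipschitz, has compact support, and vanishes on $B^0$, define the holomorphic function
\[
\mu_z(\psi)=-\int_\Omega A_z^\top\nabla v_z\cdot\nabla\psi\,dX.
\]
This agrees with \eqref{def-v-mu} when $z=s\in[0,1]$. To see it, let $u(X)=\omega_s^X(\psi)$, take $\phi=u-\psi$ in \eqref{def-vz}, and use that $\int_\Omega A_s\nabla u\cdot\nabla v_s\,dX=0$.

The quotient $v_z/v_s$ may grow, decay and rotate as one approaches the boundary. The next lemma shows that it is nevertheless almost constant at each single scale.

\begin{lemma}\label{lem-complex}
For every $\eta\in(0,1)$ there is $\tau_1\in(0,\tau_0)$, depending only on $\eta$ and the allowable parameters, such that the following holds. If $s\in[0,1]$, $|z-s|<\tau_1$, $x\in\Delta_0$ and $0<r\le c_1r_0$, then there is $\gamma\in\mathbb C\setminus\{0\}$ with
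\[
\|v_z-\gamma v_s\|_{x,r}\le\eta\,|\gamma|\,\|v_s\|_{x,r}.
\]
\end{lemma}

We first deduce the proposition from this lemma.

\begin{proof}[Proof of Proposition \ref{prop-transfer}]
Let $\eta$ be a small number, to be fixed shortly, and take $\tau_1$ from Lemma \ref{lem-complex}. By \eqref{schwarz} we may decrease $\tau_1$ so that $\|A_z-A_s\|_\infty\le\eta$ when $|z-s|<\tau_1$. Given $z\in\mathcal U_{\tau_1}$, choose such an $s\in[0,1]$, and let $\gamma$ be given by the lemma for the ball $B(x,8r)$. In $B(x,8r)\cap\Omega$ the function $g=v_z-\gamma v_s\in\YY$ satisfies
\[
\div(A_z^\top\nabla g)=-\gamma\div\big((A_z-A_s)^\top\nabla v_s\big).
\]
Caccioppoli's inequality, for $g$ and then for $v_s$, gives
\[
r\|\nabla g\|_{x,2r}\lesssim\|g\|_{x,4r}+\eta|\gamma|\,r\|\nabla v_s\|_{x,4r}\lesssim\eta|\gamma|\,\|v_s\|_{x,8r}.
\]
Write $\varphi=\varphi_{x,r}$. By \eqref{cfms}, $\mu_s(\varphi)\approx r^{n-1}\|v_s\|_{x,8r}$. Consequently
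\[
|\mu_z(\varphi)-\gamma\mu_s(\varphi)|\lesssim r^n\big(\|\nabla g\|_{x,2r}+\eta|\gamma|\,\|\nabla v_s\|_{x,2r}\big)\lesssim\eta|\gamma|\,\mu_s(\varphi).
\]
Fix $\eta$, depending only on the allowable parameters, so that the left side is at most $\frac12|\gamma|\mu_s(\varphi)$. Then $\mu_z(\varphi)\ne0$, and
\[
|\mu_z(\varphi)|\gtrsim r^{n-1}|\gamma|\,\|v_s\|_{x,8r}\gtrsim r^{n-1}\|v_z\|_{x,8r}.
\]
On the other hand, for $\psi\in\mathcal L(x,r)$,
\[
|\mu_z(\psi)|\lesssim r^n\|\nabla v_z\|_{x,2r}\lesssim r^{n-1}\|v_z\|_{x,8r}.
\]
As $|\nu(\psi)|\le\nu(\varphi)$, we have shown that
\[
f(z)=\frac{\mu_z(\psi)}{\mu_z(\varphi)}-\frac{\nu(\psi)}{\nu(\varphi)}
\]
is holomorphic in $\mathcal U=\mathcal U_{\tau_1}$ and bounded there by an allowable constant $C_0$.

Let $P$ be the polynomial of degree less than $N$ which agrees with $f$ at $s_1,\dots,s_N$. By Lagrange's formula, $\sup_{\mathcal U}|P|\le\frac12C_1\max_j|f(s_j)|$, where $C_1$ depends only on the nodes. For $s'\in[0,1]$ let $b_{s'}$ be a conformal map of the convex domain $\mathcal U$ onto the unit disc, with $b_{s'}(s')=0$. The number
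\[
\theta=\max_{s,s'\in[0,1]}|b_{s'}(s)|
\]
is less than $1$ and depends only on $\tau_1$. By the maximum principle, $(f-P)/\prod_jb_{s_j}$ is bounded in $\mathcal U$ by $\sup_{\mathcal U}|f-P|$. So for $s\in[0,1]$,
\[
|f(s)|\le|P(s)|+\theta^N\sup_{\mathcal U}|f-P|\le C_0\theta^N+C_1\max_j|f(s_j)|.
\]
It remains to take the supremum over $\psi$.
\end{proof}

For the proof of Lemma \ref{lem-complex} we need a standard consequence of the boundary Harnack principle, for solutions of the real equation which have no sign.

\begin{lemma}\label{lem-holder}
There is an allowable $\alpha>0$ such that the following holds. Let $s\in[0,1]$, $x\in\partial\Omega$ and $0<r\le c_1r_0$. Let $w$ be a complex-valued solution of $L_s^\top w=0$ in $B(x,r)\cap\Omega$ which vanishes on the boundary, and let $\beta=\|w\|_{x,r}/\|v_s\|_{x,r}<\infty$. Then there is $\gamma\in\mathbb C$ with $|\gamma|\lesssim\beta$ such that
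\[
|w-\gamma v_s|\lesssim(t/r)^\alpha\beta\,v_s\quad\text{in }B(x,t)\cap\Omega,\qquad0<t\le r/(2K).
\]
\end{lemma}

\begin{proof}
As $A_s$ is real, we may assume that $w$ is real, and that $\beta>0$. Let $D=B(x,r/2)\cap\Omega$, and let $h$ solve $L_s^\top h=0$ in $D$ with $h-|w|\in W^{1,2}_0(D)$. The function $|w|$, extended by zero, is a subsolution. The maximum principle and Moser's estimate therefore give $|w|\le h\le\sup_D|w|\lesssim\|w\|_{x,r}$ in $D$. At the corkscrew point of $\Delta(x,r/(2K))$ we have $v_s\approx\|v_s\|_{x,r}$, by \eqref{cfms}. Lemma \ref{lem-pde}$(c)$, applied to $h+\beta v_s$ and $v_s$, now shows that
\[
|w|\lesssim\beta\,v_s\qquad\text{in }B(x,r/(2K))\cap\Omega.
\]

For $t\le r/(2K)$, let $M_t$ and $m_t$ be the supremum and the infimum of $w/v_s$ in $B(x,t)\cap\Omega$. The solutions $M_tv_s-w$ and $w-m_tv_s$ are non-negative there. One of them is at least $\frac12(M_t-m_t)v_s$ at the corkscrew point of $\Delta(x,t/K)$. Add to it an arbitrarily small positive multiple of $v_s$ and apply Lemma \ref{lem-pde}$(c)$. We find that it is at least $c(M_t-m_t)v_s$ in $B(x,t/K)\cap\Omega$. Thus $M_{t/K}-m_{t/K}\le(1-c)(M_t-m_t)$. The lemma follows by iteration, with $\gamma=\lim_{t\to0}M_t$.
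\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-complex}]
Write $\varepsilon=\|A_z-A_s\|_\infty$. We shall choose $\rho\le1/(4K)$, then $\kappa\in(0,1)$, and finally an upper bound for $\varepsilon$, which determines $\tau_1$ through \eqref{schwarz}. Set $t_k=\rho^kc_1r_0$ and $\|\cdot\|_{(k)}=\|\cdot\|_{x,t_k}$. We prove by induction that there are $\gamma_k\ne0$ with
\begin{equation}\label{induction}
\|v_z-\gamma_kv_s\|_{(k)}\le\kappa\,|\gamma_k|\,\|v_s\|_{(k)},\qquad k\ge0.
\end{equation}
Below, only the constants denoted by $C_\rho$ depend on $\rho$.

We start with $k=0$ and $\gamma_0=1$. By \eqref{def-vz} and Sobolev's inequality,
\[
\|\nabla v_s\|_2\lesssim r_0^{(1-n)/2},\qquad\|\nabla(v_z-v_s)\|_2\lesssim\varepsilon\|\nabla v_s\|_2.
\]
Using Sobolev's inequality again, $\|v_z-v_s\|_{(0)}\lesssim\varepsilon\,r_0^{1-n}$. Since $x\in\Delta_0$, Lemma \ref{lem-pde}$(a)$ and a Harnack chain give $\mu_s(\Delta(x,t_0))\gtrsim1$. Hence $\|v_s\|_{(0)}\gtrsim r_0^{1-n}$ by \eqref{cfms}. So \eqref{induction} holds for $k=0$ provided that $\varepsilon\le c\kappa$.

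Assume \eqref{induction} for some $k$. Then $\|v_z\|_{(k)}\le2|\gamma_k|\,\|v_s\|_{(k)}$. Let $D=B(x,t_k/2)\cap\Omega$, and let $w$ solve $L_s^\top w=0$ in $D$ with $e=w-v_z\in W_0^{1,2}(D)$. Subtracting the equations for $w$ and $v_z$ gives
\[
\int_DA_s^\top\nabla e\cdot\nabla\bar e\,dX=\int_D(A_z-A_s)^\top\nabla v_z\cdot\nabla\bar e\,dX,
\]
so $\|\nabla e\|_{L^2(D)}\lesssim\varepsilon\|\nabla v_z\|_{L^2(D)}$. By Poincar\'e's inequality for $e$ and Caccioppoli's inequality for $v_z$,
\begin{equation}\label{error}
\|e\|_{x,t_k/2}\lesssim\varepsilon\,|\gamma_k|\,\|v_s\|_{(k)}.
\end{equation}
Since $\varepsilon\le\kappa$, Lemma \ref{lem-holder} applies to $w-\gamma_kv_s$ in $B(x,t_k/2)$ with $\beta\lesssim\kappa|\gamma_k|$. It provides $\gamma_{k+1}$ such that
\[
|\gamma_{k+1}-\gamma_k|\lesssim\kappa|\gamma_k|,\qquad\|w-\gamma_{k+1}v_s\|_{(k+1)}\lesssim\rho^\alpha\kappa\,|\gamma_k|\,\|v_s\|_{(k+1)}.
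\]
If $\kappa$ is smaller than an allowable constant, then $|\gamma_{k+1}|\ge|\gamma_k|/2$. Moreover, $\|e\|_{(k+1)}\le C_\rho\|e\|_{x,t_k/2}$, and $\|v_s\|_{(k)}\le C_\rho\|v_s\|_{(k+1)}$ by \eqref{cfms}. Together with \eqref{error}, these estimates give
\[
\|v_z-\gamma_{k+1}v_s\|_{(k+1)}\le\big(C\rho^\alpha\kappa+C_\rho\,\varepsilon\big)\,|\gamma_{k+1}|\,\|v_s\|_{(k+1)}.
\]
Fix $\rho$ so that $C\rho^\alpha\le1/2$. The induction then closes as soon as $C_\rho\,\varepsilon\le\kappa/2$.

Finally, if $t_{k+1}<r\le t_k$, then \eqref{induction} and \eqref{cfms} give
\[
\|v_z-\gamma_kv_s\|_{x,r}\le C_\rho\,\kappa\,|\gamma_k|\,\|v_s\|_{x,r}.
\]
It suffices to take $\kappa\le\eta/C_\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}

In this section $\omega_A$ denotes the elliptic measure of the matrix $A$. We show that finitely many of the matrices $A+t\,\Id$ can imitate any given symmetric matrix.

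\begin{proposition}\label{prop-imitate}
Let $\Omega$ be a 1-sided $\mathrm{CAD}$, let $A_*$ be a symmetric elliptic matrix, and let $t_1,\dots,t_m\ge0$ be distinct. There is a symmetric elliptic matrix $A$ such that
\[
\tfrac12\,\omega_{A_*}^X\le\omega_{A+t_i\Id}^X\le2\,\omega_{A_*}^X,\qquad X\in\Omega,\quad1\le i\le m.
\]
\end{proposition}

Granting this, we only need one good operator on a domain with empty exterior.

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\mathcal K\subset[-\frac12,\frac12]^2$ be the four-corner Cantor set. It is Ahlfors regular of dimension one, and its complement has corkscrews and Harnack chains. David and Mayboroda \cite{DM} construct a scalar function $a\approx1$, and a positive solution of $\div(a\nabla G)=0$ in $B(0,1)\setminus\mathcal K$, such that $G\approx\dist(\cdot,\mathcal K)$ near $\mathcal K$.

We rotate this example about an axis. For $X=(X_1,X')\in\re\times\re^n$ set $\pi(X)=(X_1,|X'|-10)$, and let $\Omega=\re^{n+1}\setminus\pi^{-1}(\mathcal K)$. The boundary is compact, and near each of its points a diffeomorphism takes it to a piece of $\mathcal K\times\re^{n-1}$. So $\Omega$ is a 1-sided CAD, and its exterior is empty. Define
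\[
A_*(X)=a(\pi(X))\,|X'|^{1-n}\,\Id\quad\text{if }|\pi(X)|<1,\qquad A_*(X)=\Id\quad\text{otherwise}.
\]
In cylindrical coordinates one sees that $G\circ\pi$ is a solution for $A_*$ near $\partial\Omega$, and $G\circ\pi\approx\delta$ there. Fix $\Delta_0$, and compare the Green function with $G\circ\pi$ by Lemma \ref{lem-pde}. This gives $G_{A_*}(X_{\Delta_0},Y)\approx r_0^{-n}\delta(Y)$ when $\dist(Y,\Delta_0)\le c\,r_0$. By Lemma \ref{lem-pde}$(b)$, $\omega_{A_*}^{X_{\Delta_0}}\approx r_0^{-n}\sigma$ on $\Delta_0$. Now apply Proposition \ref{prop-imitate} with $\{t_1,\dots,t_m\}=S$.
\end{proof}

The proof of the proposition uses $H$-convergence of matrices with a common ellipticity constant. We need the following classical facts; see \cite[Chapter 1]{All}.
\begin{itemize}
\item On a bounded open set, $H$-convergence is compact and metrizable. It is local, and it is implied by convergence a.e.
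\item If $A^j$ $H$-converges to $A$, then weak $W^{1,2}_{\rm loc}$ limits of solutions for $A^j$ are solutions for $A$.
\item If $A$ is periodic, then $A(j\,\cdot)$ $H$-converges to the constant matrix given by the cell problem.
\end{itemize}

\begin{lemma}\label{lem-H}
Let $I$ be a closed cube with $2I\subset\Omega$. Let $A$ and $A^j$ be elliptic with a common constant. Suppose that $A^j=A$ outside $I$, and that $A^j$ $H$-converges to $A$ in the interior of $I$. Then for each $\eta\in(0,1)$ and all large $j$,
\[
(1-\eta)\,\omega_A^X\le\omega_{A^j}^X\le(1+\eta)\,\omega_A^X,\qquad X\in\Omega.
\]
\end{lemma}

\begin{proof}
If not, then along a subsequence there are non-negative, compactly supported Lipschitz data whose solutions $u_j$ for $A$ and $\widetilde u_j$ for $A^j$ violate $|\widetilde u_j-u_j|\le\eta u_j$ at some point. Normalize them so that $u_j=1$ at the center of $I$. By Harnack's inequality we may assume that $u_j$ converges to a positive solution $u$, locally uniformly and weakly in $W^{1,2}_{\rm loc}(\Omega)$.

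The differences $w_j=\widetilde u_j-u_j$ belong to $\YY$, and $\|\nabla w_j\|_2\lesssim\|\nabla u_j\|_{L^2(I)}$ is bounded. Let $w\in\YY$ be a weak limit. By locality, $A^j$ $H$-converges to $A$ in every bounded open subset of $\Omega$. Hence $u+w$ is a solution for $A$. So is $w$, and therefore $w=0$. By the De Giorgi-Nash estimates, $w_j\to0$ uniformly in $2I$. Thus $|w_j|\le\eta u_j$ in $2I$ for large $j$.

The functions $\zeta_\pm=(\pm w_j-\eta u_j)_+$ then belong to $\YY$ and vanish in $2I$. Testing both equations with them, and using that $A^j=A$ outside $I$, we get $\int_\Omega A\nabla\zeta_\pm\cdot\nabla\zeta_\pm\,dX=0$. So $|w_j|\le\eta u_j$ in all of $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-imitate}]
Let the eigenvalues of $A_*$ lie in $[\Lambda^{-1},\Lambda]$.

\smallskip
\noindent\textbf{Step 1: Prescribing harmonic means.} Put $\kappa=1/(2m\Lambda)$, and define $b_i>0$ by $1/b_i=\kappa\sum_{k=1}^m(k+t_i)^{-1}$. We claim that there is $T>m$ such that, for every $\lambda\in[\Lambda^{-1},\Lambda]$, some $1$-periodic function $a_\lambda:\re\to\{1,\dots,m,T\}$ satisfies
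\begin{equation}\label{means}
\int_0^1\frac{d\xi}{a_\lambda(\xi)+t_i}=\frac1{b_i\lambda},\qquad1\le i\le m.
\end{equation}
If $p_k$ is the proportion of the period on which $a_\lambda=k$, then \eqref{means} is the linear system
\[
\sum_{k=1}^mp_k\Big(\frac1{k+t_i}-\frac1{T+t_i}\Big)=\frac1{b_i\lambda}-\frac1{T+t_i}.
\]
For $T=\infty$ its matrix is a Cauchy matrix, hence invertible, and the solution is $p_k=\kappa/\lambda\in[\kappa/\Lambda,1/(2m)]$. So for large $T$, uniformly in $\lambda$, the solution satisfies $p_k>0$ and $\sum_kp_k<1$. This proves the claim.

\smallskip
\noindent\textbf{Step 2: One cube.} We claim that on each cube $I\subset\Omega$ there are symmetric matrices $P^j$, with eigenvalues in $[1,T]$, such that $P^j+t_i\Id$ $H$-converges to $b_iA_*$ for every $i$. Suppose first that $A_*$ is constant, with eigenvalues $\lambda_l$ and orthonormal eigenvectors $e_l$. Take
\[
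P^j(X)=\sum_{l=1}^{n+1}a_{\lambda_l}(jX\cdot e_l)\,e_l\otimes e_l.
\]
The cell problem in the direction $e_l$ is solved by a function $\chi(X\cdot e_l)$ with $(a_{\lambda_l}+t_i)(1+\chi')=b_i\lambda_l$. This $\chi$ is periodic by \eqref{means}, and the flux is the constant vector $b_i\lambda_le_l$. So the homogenized matrix is $b_iA_*$. By locality the claim holds when $A_*$ is constant on each cube of a finite partition of $I$. In general, $A_*$ is the a.e. limit of its dyadic averages, and the claim follows from metrizability by a diagonal argument.

\smallskip
\noindent\textbf{Step 3: All cubes.} Enumerate the cubes $I_1,I_2,\dots$ of a Whitney decomposition of $\Omega$ with $2I_k\subset\Omega$. We define $A$ on them one at a time. Let $A_{i,k}$ be equal to $A+t_i\Id$ on $I_1\cup\dots\cup I_k$ and to $b_iA_*$ elsewhere. These matrices have a common ellipticity constant, and $\omega_{A_{i,0}}=\omega_{A_*}$. By Step 2 and Lemma \ref{lem-H}, we can take $A=P^j$ on $I_k$, with $j$ so large that
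\[
(1-2^{-k-2})\,\omega_{A_{i,k-1}}^X\le\omega_{A_{i,k}}^X\le(1+2^{-k-2})\,\omega_{A_{i,k-1}}^X
\]
for all $X\in\Omega$ and $1\le i\le m$. Then $\frac12\omega_{A_*}^X\le\omega_{A_{i,k}}^X\le2\omega_{A_*}^X$ for all $k$.

As $k\to\infty$, $A_{i,k}\to A+t_i\Id$ boundedly and a.e. By the energy estimate and dominated convergence, the solutions with fixed Lipschitz data converge in the norm of $\YY$, and hence locally uniformly. The inequalities therefore pass to the limit.
\end{proof}

\end{document}
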